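\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\title{On the plurigenera and the volume of threefolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand\Vol{\operatorname{Vol}}
\newcommand\vol{\operatorname{vol}}
\newcommand\mult{\operatorname{mult}}
\newcommand\OO{{\mathcal{O}}}
\newcommand\Q{{\mathbb{Q}}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\begin{abstract}
Every smooth complex projective $3$-fold of general type satisfies $P_2\geq \Vol/27-2$ and $P_m\geq (m-1)^3\Vol/27-9$. If $\Vol\geq 10^7$, then $P_m\geq (m-1)^3\Vol/6$ for all $m\geq 1$. In the last inequality, neither the coefficient $1/6$ nor the shift $1$ can be improved.
\end{abstract}
\maketitle

\section{Introduction and known results}
The plurigenera of a minimal surface of general type are given by $P_m=\frac{m(m-1)}2K^2+\chi(\OO)$ for $m\geq 2$. Since $\chi(\OO)>0$, they are bounded below by a fixed multiple of $m^2K^2$, starting from $m=2$.

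For a $3$-fold $X$ of general type, Reid's Riemann--Roch formula \cite{R} gives
\[P_m\geq (2m-1)\Big(\frac{m(m-1)}{12}\Vol(X)-\chi(\OO_X)\Big)\qquad (m\geq 2).\tag{RR}\]
When the minimal model is not Gorenstein, $\chi(\OO_X)$ may be positive and comparable to the volume. Then (RR) may say nothing for small $m$. J.~A.~Chen and Hacon \cite{CH} proved that $\chi(\OO_X)\leq c\Vol(X)$, and that
\[P_m\geq c'm^3\Vol(X)\quad\text{for } m\geq m_1,\qquad\text{with } c'=\tfrac5{89168},\ m_1=112.\]
They asked for the best value of $m_1$, and whether this inequality can be reached by the methods of Todorov \cite{T}, who had shown that $P_2>0$ if $\Vol(X)>879^3$. Refinements of Todorov's method appear in \cite{DB} and \cite{C}. It is also known that $P_m>0$ for $m\geq 27$ \cite{CC}, that $h^{p,0}$ is bounded linearly by the volume in every dimension \cite{CJ}, and that $\Vol(X)\geq 1/420$ \cite{BDY1}.

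In this paper we bound $P_m$ from below in the whole range $m\geq 2$. The first result needs no assumption on $X$.

\begin{thm}\label{T-1} Every smooth projective $3$-fold $X$ of general type satisfies
\[P_2\geq \frac{\Vol(X)}{27}-2\qquad\text{and}\qquad P_m\geq \frac{(m-1)^3}{27}\Vol(X)-9\quad (m\geq 3).\]
In particular, if $\Vol(X)>54$, then $P_m\geq \frac{(m-1)^3}{81}\Vol(X)$ for all $m\geq 2$.
\end{thm}

Thus $m_1=2$ works as soon as $\Vol(X)>54$. Together with \cite{BDY1}, the theorem also gives $c'=\frac1{86}$ and $m_1=55$ for all $3$-folds of general type. For large volume we obtain the right leading coefficient.

\begin{thm}\label{T-2} Let $X$ be a smooth projective $3$-fold of general type.
\begin{enumerate}
\item[(i)] If $\Vol(X)\geq 10^7$, then
\[P_m\geq \frac{(m-1)^3}{6}\Vol(X)\qquad\text{for all } m\geq 1.\]
\item[(ii)] For every $\epsilon>0$ there is a constant $v_\epsilon$ such that $\Vol(X)\geq v_\epsilon$ implies
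\[P_m\geq (1-\epsilon)\frac{(m-1)^2(2m-1)}{12}\Vol(X)\qquad\text{for all } m\geq 1.\]
\end{enumerate}
\end{thm}

In an inequality $P_m\geq a(m-b)^3\Vol(X)$ with $a>0$, valid for all $m\geq1$ and all large volumes, one must have $a\leq \frac16$ and $b\geq 1$. The first condition comes from the definition of the volume. For the second, take $X=S\times C$, where $S$ is a surface of general type with $p_g=0$ and $C$ is a curve of large genus. These examples also show that $m_1=2$ is optimal.

Some hypothesis is needed in (i): the $3$-fold called Vega in \cite{BDY2} has $P_{13}=0$. No hypothesis on the volume is needed if the algebraic fundamental group of $X$ is infinite, since the volume and the $P_m$ with $m\geq2$ are multiplicative in \'etale covers.

We do not expect the thresholds $54$ and $10^7$ to be optimal, and we do not determine the best constant for any fixed $m\geq 2$. The following questions remain open here.
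\begin{enumerate}
\item What is the limit inferior of $P_2/\Vol$ as $\Vol\to\infty$? It is at least $1/4$ by (ii), and at most $35/64$, which is the value for ball quotients.
\item What is the largest volume of a $3$-fold of general type with $P_2=0$?
\end{enumerate}

Theorem \ref{T-1} is proved with log canonical centers, as in \cite{T}. For Theorem \ref{T-2} we count adjoint sections one order of vanishing at a time, using the slices of Okounkov bodies \cite{LM} (compare \cite{WN}) and Pardini's covering trick \cite{P}. The fibrations that we need come from the differentiation argument of \cite{EKL}, \cite{HK} and \cite{N}. When there is no such fibration we bound $h^{2,0}$. For this we combine an argument of K\"uchle \cite{Ku} with determinants of $2$-forms, which were used for this purpose in \cite{CJ}.

\section{Some inequalities}
We work over $\mathbb C$. We freely replace $X$ by a higher smooth model, and we assume that it maps to its canonical model. Let $L$ be the pull-back of the canonical class of that model. Thus $L$ is semiample, $K_X-L$ is effective, and $H^0(pK_X)=H^0(pL)$ for divisible $p$. We put
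\[v=\Vol(X)=L^3,\qquad k=m-1\geq 1,\qquad b_k=\frac{k^2(2k+1)}{12}=\Big(1+\frac1{2k}\Big)\frac{k^3}6 .\]

The data at hand are defined over a countable algebraically closed field $\Bbbk\subset\mathbb C$. A point, or a tuple of points, is \emph{very general} if it lies on no proper subvariety defined over $\Bbbk$. Any two such points are conjugate under $\operatorname{Aut}(\mathbb C/\Bbbk)$. A very general point avoids the augmented base locus $\mathbf B_+$ of every big $\Q$-divisor. On a variety of general type, every positive dimensional subvariety through such a point is of general type.

This section is devoted to the following inequalities.

\begin{thm}\label{T-3}
{\rm (a)} Let $F$ be a very general fiber of a fibration of $X$ over a curve. If $q(F)>0$ and $L-tF$ is pseudo-effective, where $t>0$, then
\[P_m\geq \Big(1-\frac3{kt}\Big)b_kv.\tag{1}\]
{\rm (b)} Let $C$ be a very general fiber of a fibration of $X$ over a surface, and let $t=\sup\{\mult_CD: 0\leq D\sim_\Q L\}$. Then
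\[P_m\geq \Big(1-\frac3{kt}-\frac{6t\,L\cdot C}{kv}\Big)b_kv.\tag{2}\]
{\rm (c)} Let $\lambda>0$ be rational, and suppose that $L\cdot C\geq\lambda\mult_xC$ for every curve $C$ through a very general point $x$. Let $n\geq 5$ be an integer with $n(v-7\lambda^3)\geq\frac23\lambda v$. Then
\[h^{2,0}(X)\leq\min\Big\{\frac{\beta_nv}{\lambda^3},\ \frac{\gamma_nv}{\lambda^3}+\frac{P_2}{18}\Big\},\tag{3}\]
where $\beta_n=3\binom{n+2}3-\binom{n+1}3$ and $\gamma_n=\beta_n-\binom{n-2}3$.
\end{thm}

We first recall some facts on restricted volumes. Let $Z$ be smooth and projective of dimension $d\geq2$, let $A$ be a big $\Q$-divisor, and let $E$ be a smooth prime divisor not contained in the stable base locus of $A$. Put $\mu=\sup\{t: A-tE\text{ is big}\}$.

For $0<t<\mu$ we have $E\not\subset\mathbf B_+(A-tE)$. Indeed, for some $t'>t$ the class $A-t'E$ is the sum of an ample divisor and an effective divisor not containing $E$, and $A-tE$ lies between this class and $A$. Let $s(t)=\vol_{Z|E}(A-tE)>0$. By \cite[\S4]{LM}, the function $s^{1/(d-1)}$ is concave on $(0,\mu)$ and $\vol(A)=d\int_0^\mu s$. Hence
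\[\sum_{j\in\mathbb Z,\ 0<j<\mu}s(j)\geq\frac{\vol(A)}d-\sup s,\qquad \mu\sup s\leq\vol(A).\tag{4}\]
The first inequality holds because each superlevel set of $s$ is an interval, and an interval of length $\ell$ contains at least $\ell-1$ integers. The second follows from concavity.

We write $N\succeq A$ if $N-A$ is $\Q$-linearly equivalent to an effective $\Q$-divisor.

\begin{lem}\label{slice} In this situation, let $N\succeq A$ be an integral divisor such that $E$ is not in the stable base locus of $N-A$, and let $\epsilon>0$. For each integer $0<j<\mu$ there are a smooth birational model $E_j\to E$, an integral divisor $N_j$ and a nef and big $\Q$-divisor $A_j$ on $E_j$, such that
\[N_j\succeq A_j,\qquad (A-jE)|_{E_j}\succeq A_j,\qquad A_j^{d-1}>s(j)-\epsilon,\]
and $h^0(K_Z+N)\geq\sum_jh^0(K_{E_j}+N_j)$.
\end{lem}
\begin{proof} Fix $j$. Resolve a large multiple of $A-jE$ by $\rho:Z'\to Z$, and let $E_j$ be the strict transform of $E$. By \cite[Theorem 2.13]{ELMNP}, the normalized moving part $A'$ is nef and big and satisfies $A'^{d-1}\cdot E_j>\max\{0,s(j)-\epsilon\}$. We may write $\rho^*(N-jE)\sim_\Q A'+D$, where $D\geq0$ does not contain $E_j$ and $D+E_j$ has simple normal crossing support.

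Put $N'=\rho^*(N-jE)-\lfloor D\rfloor$, $N_j=N'|_{E_j}$ and $A_j=A'|_{E_j}$. By Kawamata--Viehweg vanishing, the map
\[H^0(K_{Z'}+N'+E_j)\to H^0(K_{E_j}+N_j)\]
is onto. A lift of a nonzero element gives a section of $K_Z+N$ of order exactly $j-1$ along $E$. Now sum over $j$.
\end{proof}

\begin{lem}\label{center} Let $Z$ be smooth, projective and of general type, and let $N$ be an integral divisor with $h^0(K_Z+N)=0$. Let $x$ be very general, and let $D\geq0$ be a $\Q$-divisor such that $N-D$ is big and $(Z,D)$ is log canonical at $x$. Then no log canonical center through $x$ has dimension at most $1$.
\end{lem}
\begin{proof} Suppose that the minimal center $C$ through $x$ has dimension at most $1$. Since $x\notin\mathbf B_+(N-D)$, tie breaking \cite[8.7.1]{Ko} allows us to assume that $N-D$ is ample and that there is a unique log canonical place $G$ over a neighborhood of $x$, with center $C$.

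On a log resolution $\rho:Z'\to Z$, put $N'=\rho^*N-\lfloor\rho^*D\rfloor$. As above, $H^0(K_{Z'}+N'+G)\subset H^0(K_Z+N)$ maps onto $H^0(K_G+N'|_G)$. Moreover
\[K_{Z'}+N'+G=\rho^*(K_Z+N)+R,\]
where $R$ does not contain $G$ and is effective over a neighborhood of $x$. If $C=\{x\}$, then $K_G+N'|_G\sim R|_G\geq0$, a contradiction.

If $C$ is a curve, let $g:G\to\tilde C$ be the map to its normalization. The bundle $g_*\OO(K_{G/\tilde C}+N'|_G)$ is nonzero. It is nef by Fujita's semipositivity theorem applied to a cyclic cover, since $N'|_G$ is $\Q$-linearly equivalent to a klt boundary. As $\tilde C$ has genus at least $2$, Riemann--Roch gives $h^0(K_G+N'|_G)>0$, again a contradiction.
\end{proof}

\begin{lem}\label{surf} Let $S$ be a smooth projective surface, $A$ a nef and big $\Q$-divisor, and $N\succeq A$ an integral divisor. Put $h=h^0(K_S+N)$.
\begin{enumerate}
\item[(a)] If $S$ is of general type, then $h\geq A^2/4-1$.
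\item[(b)] Let $E$ be a general member of a covering family of smooth curves of genus $g$. If $A\cdot E\leq k(2g-2)$, then $h\geq(1+\frac1{2k})(A^2/2-A\cdot E)$.
\item[(c)] If $q(S)>0$ and $kK_S\succeq A$, then $h\geq(1+\frac1{2k})A^2/2$.
\end{enumerate}
\end{lem}
\begin{proof} (a) Let $\rho:S'\to S$ be the blow-up of $h$ general points, and put $N'=\rho^*N-2\sum E_i$. Then $h^0(K_{S'}+N')=0$ and $\vol(N')\geq A^2-4h$. If $\vol(N')>4$, some effective $D\sim_\Q N'$ has multiplicity greater than $2$ at a very general point. Its log canonical threshold there is less than $1$, contrary to Lemma \ref{center}.

(b) Since $E$ is nef, $s(t)\leq A\cdot E\leq k(2g-2)$. Lemma \ref{slice} and Riemann--Roch on $E$ give
\[h\geq\sum_j\big(g-1+s(j)\big)\geq\Big(1+\frac1{2k}\Big)\sum_js(j).\]
Now use (4).

(c) Write $N\sim_\Q A+D$ with $D\geq0$. Blowing up and subtracting $\lfloor D\rfloor$ from $N$, we may assume that $D$ has simple normal crossings and $\lfloor D\rfloor=0$. Then $h=\chi(K_S+N)$ by vanishing, and $h$ is multiplicative in \'etale covers.

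Let $a$ be the Albanese map of $S$, and let $H$ be very ample on the Albanese variety. Pulling back multiplication by $r$ gives a connected \'etale cover $\phi:S'\to S$ and a map $a'$ from $S'$ with $\phi^*a^*H\equiv r^2a'^*H$. Let $E$ be a component of a general member of $a'^*|H|$. Then
\[\phi^*A\cdot E\leq kK_{S'}\cdot E\leq k(2g(E)-2),\qquad \frac{\phi^*A\cdot E}{\deg\phi}\leq\frac{A\cdot a^*H}{r^2}.\]
Apply (b) on $S'$, divide by $\deg\phi$, and let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of inequalities (1) and (2)]
We apply Lemma \ref{slice} with $N=kK_X$ and $A=kL$.

For (1), take $E=F$. Then $\mu\geq kt$ and $kK_{E_j}\succeq A_j$. By Lemma \ref{surf}(c) and (4),
\[P_m\geq\Big(1+\frac1{2k}\Big)\sum_j\frac{s(j)}2\geq\Big(1+\frac1{2k}\Big)\frac{k^3v}6\Big(1-\frac3\mu\Big).\]

For (2), pull $N$ and $A$ back to the blow-up $Z$ of $C$, and let $E\cong C\times\mathbb P^1$ be the exceptional divisor. We still have $h^0(K_Z+N)=P_m$, and now $\mu=kt$. A general curve $C'=C\times\{pt\}$ has $E\cdot C'=0$. Hence $A_j\cdot C'\leq kL\cdot C\leq k(2g(C)-2)$. By Lemma \ref{surf}(b) and (4),
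\begin{align*}
P_m&\geq\Big(1+\frac1{2k}\Big)\sum_j\Big(\frac{s(j)}2-kL\cdot C\Big)\\
&\geq\Big(1+\frac1{2k}\Big)\Big(\frac{k^3v}6-\frac{k^3v}{2\mu}-\mu kL\cdot C\Big),
\end{align*}
which is (2).
\end{proof}

\begin{proof}[Proof of inequality (3)]
Put $M=\lfloor v/\lambda^3\rfloor-6$. The hypothesis on $n$ gives $Mn\lambda^2>\frac23v$.

{\bf Step 1.} On the blow-up of $M$ very general points, $L-\lambda\sum E_i$ is nef.

This is K\"uchle's argument \cite{Ku}. It suffices to consider a curve $C\subset X$ which passes through exactly $r\geq2$ of the points, say $x_1,\dots,x_r$, with multiplicities $m_1\geq\dots\geq m_r$. Let $u<\lambda r/(r-1)$ be rational. Since $r^3/(r-1)^2\leq r+6$, we have $(r-1)u^3<v$. So there is an effective $D\sim_\Q L$, defined over $\Bbbk(x_1,\dots,x_{r-1})$, with multiplicity at least $u$ at $x_1,\dots,x_{r-1}$. It misses $x_r$, so it does not contain $C$. Thus
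\[L\cdot C\geq u\sum_{i<r}m_i\geq u\,\frac{r-1}r\sum_{i\leq r}m_i,\]
and the claim follows in the limit.

{\bf Step 2.} No nonzero $2$-form vanishes to order $n$ at $M+3$ very general points.

For a very general finite set $\Sigma$, let $\mathcal F_\Sigma\subset\Omega^2_X$ be the saturation of the subsheaf generated by the forms vanishing to order $n$ on $\Sigma$. Its rank is a non-increasing function of $|\Sigma|$. If the claim fails, then the rank takes the same value $\rho>0$ for $|\Sigma|=r$ and $|\Sigma|=r+1$, for some $M\leq r\leq M+2$.

For $|\Sigma|=r$, the sheaf $\mathcal F_\Sigma$ is then unchanged when we add a point and remove another. So it is a fixed sheaf $\mathcal F$, which is a subbundle at the points of a very general $\Sigma$. The wedge of $\rho$ of the forms defines a divisor $D\in|\det\mathcal F|$ with multiplicity at least $\rho n$ at $M$ very general points. Intersecting with $(L-\lambda\sum E_i)^2$ gives
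\[c_1(\mathcal F)\cdot L^2\geq M\rho n\lambda^2>\tfrac23\rho v.\]
However, the tangent sheaf of the canonical model is semistable with respect to the canonical class (\cite{E}, \cite[Theorem A]{G}). Hence $\Omega_X^2=T_X\otimes\omega_X$ is $L$-semistable of slope $\frac23v$, a contradiction.

{\bf Step 3.} Let $U\subset H^0(\Omega^2_X)$ be a subspace, and let $x$ be very general with respect to $U$. We claim that there is an integer $0\leq e\leq\binom{n-2}3$ with two properties. Vanishing to order $n$ at $x$ imposes at most $\gamma_n+e$ conditions on $U$. The image of $\det:\bigwedge^3U\to H^0(2K_X)$ contains $18e$ sections which are linearly independent modulo $\mathfrak m_x^{3n}$.

Take \'etale coordinates defined over $\Bbbk$, and translate them to coordinates $z_1,z_2,z_3$ centered at $x$. Give both $z_i$ and $dz_i$ the $i$-th unit vector as weight. Order the weights $a\in\mathbb N^3$ by $|a|=a_1+a_2+a_3$ and then lexicographically. A $2$-form of weight $a$ vanishes to order $|a|-2$. Let $U_a$ be the space of initial terms of weight $a$ of elements of $U$.

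Global forms are closed, so their initial terms are closed. The closed $2$-forms with polynomial coefficients of degree less than $n$ form a space of dimension $\beta_n$. If all $a_i\geq1$, the closed forms of weight $a$ are the contractions of $z^a\frac{dz_1\wedge dz_2\wedge dz_3}{z_1z_2z_3}$ with $\sum\xi_iz_i\partial_i$, where $\xi$ lies in the plane $a^\perp$.

There are $\binom{n-2}3$ weights with $|a|\leq n+1$ and all $a_i\geq2$. Call such a weight \emph{full} if $\dim U_a=2$, and let $e$ be the number of full weights. Then $\sum_{|a|\leq n+1}\dim U_a\leq\gamma_n+e$, which is the first property.

The space $\bigoplus U_a$ is stable under the $\partial_i$. Indeed, since $x$ is very general, an element of $U$ with initial term $\tau$ extends to a holomorphic family $\sigma_y\in U$ with the same initial weight at each $y$ near $x$. If $\partial_i\tau\neq0$, then $\partial\sigma_y/\partial y_i$ at $y=x$ has initial term $-\partial_i\tau$. Now $\partial_i$ is injective in weight $a$ when $a_i\geq2$. So if $a$ is full, then $\dim U_{a-u'}=2$ for all $u'\in\{0,1\}^3$.

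There are $18$ nonzero vectors $u\in\{0,1,2\}^3$ with at least one zero entry. Write such a vector as $u'+u''$ with $u',u''\in\{0,1\}^3$. The weights $a$, $a-u'$, $a-u''$ share a nonzero coordinate and are not all equal, so their orthogonal planes are not all equal. We may therefore choose one vector $\xi$ in each plane so as to get a basis of $\mathbb C^3$. The determinant of the corresponding elements of $U$ has initial monomial $z^{3a-u-(2,2,2)}$, of degree less than $3n$. These monomials are distinct for distinct pairs $(a,u)$, which gives the second property.

{\bf Step 4.} Choose $M+3\leq v/\lambda^3$ very general points $x_i$. Apply Step 3 at $x_i$ to the space of forms vanishing to order $n$ at $x_1,\dots,x_{i-1}$, and call the resulting integer $e_i$. By Step 2,
\[h^{2,0}(X)\leq\sum_i(\gamma_n+e_i)\leq\sum_i\beta_n.\]
The determinants obtained at $x_i$ vanish to order $3n$ at the earlier points. Hence all the determinants together are linearly independent, and $18\sum e_i\leq P_2$. This proves (3).
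\end{proof}

Fibrations with regular fibers will be handled by (RR) and the following standard bounds.

\begin{lem}\label{regular} Let $F$ be a very general fiber of a fibration of $X$ over a curve, and suppose that $L-tF$ is pseudo-effective, where $t>0$. Then $\Vol(F)\leq(1+1/t)^2L^2\cdot F$. If $q(F)=0$, then $\chi(\OO_X)\leq\Vol(F)/2+3$.
\end{lem}
\begin{proof} By Kawamata's extension theorem \cite[Theorem A]{Ka}, the map $H^0(p(K_X+F))\to H^0(pK_F)$ is onto for $p\geq2$. For rational $\alpha>1/t$, the divisor $\alpha K_X-F$ is big, so its divisible multiples have sections which do not vanish on $F$. Multiplying sections gives $P_p(F)\leq h^0(F,p(1+\alpha)L|_F)$ for divisible $p$. This proves the first bound.

A $2$-form which restricts to zero on $F$ does so on every smooth fiber, because this is a cohomological condition. It then induces a $1$-form on each smooth fiber, so it is zero if $q(F)=0$. Thus $\chi(\OO_X)\leq1+h^{2,0}(X)\leq1+p_g(F)$, and Noether's inequality gives the second bound.
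\end{proof}

\section{Main results}
We will twice construct a fibration in the following way. Suppose that to each very general point $x$ we attach an irreducible subvariety $V_x\ni x$, compatibly with $\operatorname{Aut}(\mathbb C/\Bbbk)$. Then $x\mapsto[V_x]$ is a rational map to the Hilbert scheme. If $V_y=V_x$ for very general $y\in V_x$, then the $V_x$ are the very general fibers of this map. Note that such a point $y$ is also very general in the ambient variety.

\begin{lem}\label{pencil} Let $Z$ be a smooth projective $3$-fold of general type, and let $N$ be an integral divisor with $h^0(K_Z+N)=0$ and $w=\vol(N)>54$. Then, after blowing up $Z$, there is a fibration over a curve whose general fiber $F$ has $q(F)=0$ and is such that $N-\frac w{12}F$ is pseudo-effective.
\end{lem}
\begin{proof} Let $x$ be very general, and let $\mathcal D$ be the set of effective $D\sim_\Q N$ with $\mult_xD>3$. It is nonempty since $w>27$.

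{\bf Step 1.} Let $D\in\mathcal D$, and let $c<1$ be its log canonical threshold at $x$. By Lemma \ref{center}, the minimal center of $(Z,cD)$ through $x$ is a surface $V$. Thus $V$ is the unique component of $D$ through $x$ with maximal coefficient, and this coefficient is $a=1/c>1$. The surface $V=V_x$ does not depend on $D$. Otherwise a rational convex combination of two elements of $\mathcal D$ would have two such components.

Write $D=aV+D_1$ and $\nu=\mult_xV$. The pair $(Z,V)$ is plt at $x$, so $\nu\leq2$. For rational $0\leq u<1$, the divisor $N-V-uD_1$ is big. Hence $(Z,V+uD_1)$ is plt at $x$: at the first value of $u$ for which this failed, it would be log canonical with a center of dimension at most $1$. Therefore $\mult_xD_1\leq3-\nu$, that is,
\[a\geq1+\frac{\mult_xD-3}\nu.\]

{\bf Step 2.} Consider the sections of $pN$ of order $j>3p$ at $x$. By Step 1, their leading forms are all divisible by a fixed form of degree at least $j-(3-\nu)p$. So they span a space of dimension at most $\binom{(3-\nu)p+2}2$. With $t_0=\sup_{D\in\mathcal D}\mult_xD$, counting sections gives
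\[w\leq27+3(3-\nu)^2(t_0-3).\]
Since $\nu(3-\nu)^2\leq4$, the supremum of the coefficients $a$ is at least $1+(w-27)/12>3$.

Let $y\in V_x$ be very general. Then $V_y\equiv V_x$, so $N-V_x-V_y$ is big. If $V_y\neq V_x$, then $V_x+V_y$, scaled by its log canonical threshold at $y$, has a center of dimension at most $1$ through $y$. This contradicts Lemma \ref{center}. So the $V_x$ are the fibers of a rational map to a curve, which we resolve.

{\bf Step 3.} Apply Lemma \ref{slice} to $A=N$ and a very general fiber $E=F$. By Step 2 we have $\mu>3$. Since $h^0(K_{E_1}+N_1)=0$, Lemma \ref{surf}(a) gives $s(1)\leq4$. Lemma \ref{surf}(c), applied with $k\gg0$, gives $q(F)=0$.

The function $\sqrt s$ is concave, and it is non-increasing because $F$ is nef. Hence $\sqrt{s(t)}\leq2(1-\theta(t-1))$ on $(0,\mu)$ for some $0\leq\theta\leq1/(\mu-1)$. The integral of the square of the right hand side is convex in $\theta$. Therefore
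\[w=3\int_0^\mu s\leq4\max\Big\{3\mu,\frac{\mu^3}{(\mu-1)^2}\Big\}=12\mu.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1}]
Put $p=P_m$ and $W=k^3v$. Suppose that $W-27p>54$ if $k=1$, and that $W-27p>243$ if $k\geq2$.

Let $\rho:Z\to X$ be the blow-up of $p$ general points, and put $N=k\rho^*K_X-3\sum E_i$. Then $K_Z+N=m\rho^*K_X-\sum E_i$ has no sections, and $\vol(N)\geq W-27p$. By Lemma \ref{pencil}, we may assume that $X$ is fibered over a curve, with very general fiber $F$ satisfying $q(F)=0$ and
\[\mu:=\sup\{t:kL-tF\text{ is big}\}\geq\frac{W-27p}{12}.\]
Put $s(t)=\vol_{X|F}(kL-tF)$, $s_0=s(0)=\sup s=k^2L^2\cdot F$, $\kappa=\Vol(F)$ and $\chi=\chi(\OO_X)$. Lemmas \ref{slice}, \ref{surf}(a) and \ref{regular} give
\[p\geq\sum_{0<j<\mu}\max\Big\{0,\frac{s(j)}4-1\Big\},\quad\kappa\leq s_0\Big(\frac1k+\frac1\mu\Big)^2,\quad\chi\leq\frac\kappa2+3.\tag{5}\]

Assume first that $k=1$, so that $\mu>9/2$. By (RR), $6\chi\geq v-2p>25p+54$. Hence $\chi\geq4p+10$ and $\kappa\geq8p+14$. By concavity and (5),
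\[s(j)\geq s_0\Big(1-\frac j\mu\Big)^2\geq\kappa\Big(\frac{\mu-j}{\mu+1}\Big)^2.\]
The terms $j=1,2$ in (5) now give
\[p\geq\frac{7^2+5^2}{4\cdot11^2}(8p+14)-2>p,\]
a contradiction.

Assume next that $k\geq2$, so that $\mu>20$. By (4) and (5),
\[p\geq\frac W{12}-\frac{s_0}4-\mu\geq W\Big(\frac1{12}-\frac1{4\mu}-\frac1{s_0}\Big).\]
If $s_0\geq30$, then $p\geq\frac3{80}W>\frac1{27}W$, a contradiction. So $1\leq\kappa<30(\frac1k+\frac1{20})^2$. This forces $k\leq7$, and we have the following bounds:
\[\begin{array}{c|cccccc}k&2&3&4&5&6&7\\\hline \kappa\leq&9&4&2&1&1&1\\ \chi\leq&7&5&4&3&3&3\end{array}\]
In each case (RR) gives $W\leq6p+\frac{12k^2}{k+1}\chi<6p+221$, again a contradiction.

Finally, let $v>54$. Then $P_2\geq1$, so $v\leq27P_2+54\leq81P_2$. For $m\geq3$ we have $W>432$, so $W/27-9\geq W/81$.
\end{proof}

We turn to Theorem \ref{T-2}. For a very general point $x\in X$ and a rational number $t>0$, let $B_t(x)$ be the intersection of the supports of all effective $D\sim_\Q L$ with $\mult_xD>t$. Put $\delta(t)=\dim_xB_t(x)$. This function is independent of $x$ and non-decreasing, and $\delta(t)\leq2$ if $t^3<v$. The next lemma is a form of the arguments of \cite{EKL}, \cite{HK} and \cite{N}.

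\begin{lem}\label{gap} {\rm (a)} If $V$ is a component of $B_t(x)$ through $x$, then $\mult_VD\geq\mult_xD-t$ for every effective $D\sim_\Q L$.

{\rm (b)} If $\delta(t)=\delta(2t)\in\{1,2\}$, then $B_t(x)$ has a unique component through $x$, and it is a very general fiber of a rational map.
\end{lem}
\begin{proof} (a) Let $pD$ be the divisor of a section of order $j$ at $x$. As $x$ is very general, this section extends to a holomorphic family $\sigma_y\in H^0(pL)$, for $y$ near $x$, of order at least $j$ at $y$. Likewise $V$ extends to a family $V_y\ni y$, with $V_y\subset B_t(y)$ for very general $y$.

A derivative of $\sigma_y$ with respect to $y$ of order less than $j-pt$ has order greater than $pt$ at $y$, so it vanishes on $V_y$. The total space $\mathcal V$ of the family $V_y$ dominates $X$. Hence, at a general point of $\mathcal V$, the $y$-directions span the normal space of $\mathcal V$. It follows that $\sigma$ has order at least $j-pt$ along $\mathcal V$. Now set $y=x$.

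(b) Let $V\ni x$ be a component of $B_t(x)$ of dimension $\delta(t)$. It is also a component of $B_{2t}(x)$. Let $y\in V$ be very general. By (a), $B_t(y)\subset B_{2t}(x)$, and the latter set equals $V$ near $y$. Since $\dim_yB_t(y)=\dim V$, the only component of $B_t(y)$ through $y$ is $V$. Uniqueness at every very general point follows by conjugation, and the construction at the beginning of this section applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2}]
We may assume that $m\geq2$. Note that by (RR),
\[\chi(\OO_X)\leq\frac{kv}{12}\quad\Longrightarrow\quad P_m\geq b_kv.\tag{6}\]
Let $\lambda\geq28$ be an integer, and assume that $v>64\lambda^3$, so that $\delta(4\lambda)\leq2$. We first show that if $\delta(\lambda)\geq1$, then
\[P_m\geq\Big(1-\frac7{k\lambda}\Big)b_kv.\tag{7}\]

{\bf Case 1.} $\delta(2\lambda)=2$.

By Lemma \ref{gap}(b), we may assume that $X$ is fibered over a curve and that the fiber $F$ through $x$ is a component of $B_{2\lambda}(x)$. Some effective $D\sim_\Q L$ has multiplicity greater than $4\lambda$ at $x$. So $L-2\lambda F$ is pseudo-effective, by Lemma \ref{gap}(a). If $q(F)>0$, then (7) follows from (1).

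Suppose that $q(F)=0$. Sections of $pL$ of order at least $3\lambda p$ at $x$ vanish to order $\lambda p$ along $F$. Hence
\[v-27\lambda^3\leq\vol(L-\lambda F)\leq L^2\cdot(L-\lambda F).\]
The second inequality holds because a nef Fujita approximation $A$ of $L-\lambda F$ satisfies $A^3\leq L^2\cdot A$. Thus $L^2\cdot F\leq27\lambda^2$. Lemma \ref{regular} gives $\chi(\OO_X)\leq27\lambda^2\leq v/12$, and (6) applies.

{\bf Case 2.} $\delta(\lambda)=\delta(2\lambda)=1$.

We may assume that $X$ is fibered over a surface and that the fiber $C$ through $x$ is a component of $B_\lambda(x)$. Let $t$ be as in (2). By Lemma \ref{gap}(a), $t\geq3\lambda$.

Let $G\supset C$ be a prime divisor. Since $G\not\subset B_{2\lambda}(x)$, some effective $D\sim_\Q L$ with $\mult_xD>2\lambda$ does not contain $G$. It has $\mult_CD\geq\lambda$, so
\[L^2\cdot G=L\cdot D\cdot G\geq\lambda(L\cdot C)\mult_CG.\]
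Summing over the components of an effective divisor $\Q$-linearly equivalent to $L$, we get $v\geq\lambda t\,L\cdot C$. Now (2) gives (7).

{\bf Case 3.} $\delta(\lambda)=0$.

Then $L\cdot C\geq\lambda\mult_xC$ for every curve through $x$. Let $n$ be as in Theorem \ref{T-3}(c). From (3), (RR) and $\chi(\OO_X)\leq1+h^{2,0}(X)$ we obtain
\[\chi(\OO_X)\leq1+\frac{\beta_nv}{\lambda^3},\qquad\frac76P_2\geq\Big(\frac12-\frac{3\gamma_n}{\lambda^3}\Big)v-3.\tag{8}\]

To prove (i), take $\lambda=28$ and $n=19$. For $v\geq10^7$ we have $v>64\lambda^3$ and $n(v-7\lambda^3)\geq\frac23\lambda v$. In Cases 1 and 2, (7) suffices because $(1-\frac1{4k})(1+\frac1{2k})\geq1$. In Case 3 we have $\beta_{19}=2850$, $\gamma_{19}=2170$ and $\lambda^3=21952$. So (8) gives $\chi(\OO_X)<v/6$, and (6) applies for $m\geq3$. It also gives $P_2>0.17v>v/6$.

To prove (ii), take $\lambda>7/\epsilon$ large and $n=\lfloor2\lambda/3\rfloor+1$. The conditions on $v$ hold when $v$ is large in terms of $\lambda$. Cases 1 and 2 follow from (7). As $\lambda\to\infty$, we have $\beta_n/\lambda^3\to\frac8{81}$ and $\gamma_n/\lambda^3\to\frac4{81}$. Since
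\[\frac8{81}<\frac16\qquad\text{and}\qquad\frac67\Big(\frac12-\frac4{27}\Big)=\frac{19}{63}>\frac14=b_1,\]
(6) and (8) give $P_m\geq b_kv$ for all $m\geq2$ in Case 3.
\end{proof}

\end{document}
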